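\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp Distribution Inequalities for Sidon Series\\ in A-convex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complex space with a plurisubharmonic $p$-norm, $0<p\le1$, and let
$\gamma_1,\dots,\gamma_N$ be distinct characters in a Sidon set of constant $S$ on a
compact abelian group with Haar measure $\mu$. For $a_n\in X$ put
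$f=\sum a_n\gamma_n$ and $R=\sum a_nr_n$, where the $r_n$ are the Rademacher
functions. We prove that, for all $\alpha>0$,
\begin{align*}
\mu\big[\|f\|\ge C_pS\alpha\big]&\le C_p\,P\big[\|R\|\ge\alpha\big],\\
P\big[\|R\|\ge C_pS^{2/p-1}\alpha\big]&\le C_pS^2\,\mu\big[\|f\|\ge\alpha\big],
\end{align*}
with $C_p$ depending on $p$ alone, and that each of the three powers of $S$ is
optimal. This extends a theorem of Asmar and Montgomery-Smith from Banach spaces to all
A-convex quasi-Banach spaces, and finds the order of its best constant. It also shows
that every Sidon set is an analytic Sidon set, which settles a problem left open by
Kalton. A version for noncommutative compact groups is included.
\end{abstract}

\section{Introduction}

Let $G$ be a compact abelian group, $\mu$ its normalized Haar measure, and $\Gamma$
its dual group.

\begin{definition}
A set $E\subset\Gamma$ is a \emph{Sidon set} if, for some $S$, every finite sum with
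scalar coefficients satisfies
\[
\sum_{\gamma\in E}|c_\gamma|\le S\Big\|\sum_{\gamma\in E}c_\gamma\gamma\Big\|_\infty .
\]
The least such $S$ is the \emph{Sidon constant} $S(E)$.
\end{definition}

Given distinct $\gamma_1,\dots,\gamma_N\in E$ and vectors $a_1,\dots,a_N$ in a
complex space $X$, we write
\[
f=\sum_{n=1}^Na_n\gamma_n,\qquad R=\sum_{n=1}^Na_nr_n ,
\]
where $r_1,\dots,r_N$ are independent random signs. When $X$ is a Banach space,
Pisier \cite{Pi} showed that $\|f\|$ and $\|R\|$ have comparable moments. Asmar and
Montgomery-Smith strengthened this as follows.

\begin{theorem}[\cite{AM}]\label{th:AM}
If $X$ is a Banach space, then there is $c$, depending only on $S(E)$, such that for
all $\alpha>0$
\begin{equation}\label{eq:AM}
c^{-1}P\big[\|R\|\ge c\alpha\big]\le\mu\big[\|f\|\ge\alpha\big]
\le c\,P\big[\|R\|\ge c^{-1}\alpha\big].
\end{equation}
\end{theorem}

They asked Kalton whether such comparisons survive without local convexity. Recall
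that a quasi-norm is a \emph{$p$-norm} if $\|x+y\|^p\le\|x\|^p+\|y\|^p$, and that it is
\emph{plurisubharmonic} if
\[
\|x\|\le\frac1{2\pi}\int_0^{2\pi}\|x+e^{it}y\|\,dt\qquad(x,y\in X).
\]
A quasi-Banach space is \emph{A-convex} if it has an equivalent plurisubharmonic
quasi-norm. It then has an equivalent plurisubharmonic $p$-norm for some $0<p\le1$
\cite{Ka1}. Every norm is a plurisubharmonic $1$-norm.

Kalton \cite{Ka2} proved that Pisier's inequalities hold in all quasi-Banach spaces
if and only if $E$ is an $I_0$-set. Not every Sidon set is an $I_0$-set, so some
hypothesis on $X$ is needed. He showed that all Sidon sets are admissible when $X$ is
natural, that is, when $X$ embeds in a lattice that is $q$-convex for some $q>0$.
Kalton and Tam \cite{KT} extended this to subspaces of $\ell_\infty(I;Y)$ with $Y$ of
finite cotype, which include the Schatten classes. For A-convex spaces the problem
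remained. Kalton called $E$ an \emph{analytic Sidon set} if Pisier's inequalities hold
in every A-convex space. He proved that finite unions of Hadamard sequences of
positive integers have this property, and left open whether every Sidon set does.

Our main result settles this at the level of distribution functions, with constants of
the right order. Throughout, $C_p$ denotes a constant that depends only on $p$ and may
change from one occurrence to the next.

\begin{theorem}\label{th:main}
Let $X$ have a plurisubharmonic $p$-norm, $0<p\le1$, and let $E$ be a Sidon set with
$S=S(E)$. Then, for all $\alpha>0$,
\begin{align}
\mu\big[\|f\|\ge C_pS\alpha\big]&\le C_p\,P\big[\|R\|\ge\alpha\big],\label{eq:upper}\\
P\big[\|R\|\ge C_pS^{2/p-1}\alpha\big]&\le C_pS^2\,\mu\big[\|f\|\ge\alpha\big].
\label{eq:lower}
\end{align}
For no $p$ can any of the factors $S$, $S^{2/p-1}$, $S^2$ be replaced by one of
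smaller order.
\end{theorem}

Integrating these inequalities compares all the $L_q$ quasi-norms of $f$ and $R$,
$0<q\le\infty$. Together with the examples in Proposition \ref{pr:sharp}, this gives
the following.

\begin{corollary}
Every Sidon set is an analytic Sidon set. The least $c$ for which \eqref{eq:AM} holds
for all plurisubharmonic $p$-norms and all sets with $S(E)\le S$ is comparable, up to
constants depending on $p$, to $S^{\max(2,\,2/p-1)}$. For Banach spaces it is of order
$S^2$.
\end{corollary}

For $p=1$, following the constants through the proof in \cite{AM} already gives
\eqref{eq:upper}, and gives \eqref{eq:lower} with $S^4$ in place of $S^2$. In the
Banach case, then, the new points are the factor $S^2$ and the optimality.

Pisier's argument writes a bounded multiplier as an average of translations and applies
Jensen's inequality. The latter fails for $p<1$, and Section 2 supplies two substitutes.
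In each, a martingale is made analytic by a correction that is small in the
\emph{uniform} norm, so that plurisubharmonicity can take the place of convexity. In
Section 3 the resulting error is absorbed, as in the proof of \cite[Theorem 6]{Ka2}.
The passage from moments to tails through independent copies is taken from \cite{AM}.

\section{Averaging principles for plurisubharmonic functions}

We fix $0<p\le1$. Let $\A$ be a finite direct sum of complex matrix algebras, with the
operator norm. The main case is $\A=\C^N$ with coordinatewise multiplication and the
supremum norm. The Euclidean norm is written $|\cdot|$, and $r=(r_1,\dots,r_N)$.

A \emph{gauge} is a plurisubharmonic function $\Psi:\A\to[0,\infty)$ with
\[
\Psi(\lambda\xi)=|\lambda|^p\Psi(\xi),\qquad \Psi(\xi+\eta)\le\Psi(\xi)+\Psi(\eta).
\]
Gauges are uniformly continuous, and averages of gauges are gauges. The logarithm of a
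plurisubharmonic $p$-norm is plurisubharmonic (see \cite{DGT}). Hence
$\xi\mapsto\|T\xi\|^p$ is a gauge for each linear map $T:\A\to X$.

We first record the contraction principle. For a gauge on $\C^N$,
\begin{equation}\label{eq:contr}
\E\Psi(\xi r)\le C_p\,\E\Psi(r)\qquad(\|\xi\|\le1).
\end{equation}
To see this, expand $\re\xi$ and $\im\xi$ as $\sum_{j\ge1}2^{-j}\epsilon^{(j)}$ with
$\epsilon^{(j)}\in\{-1,1\}^N$. It follows that $\E\Psi(Z)\le C_p\E\Psi(r)$ whenever $Z$
has independent symmetric coordinates of modulus at most $1$.

The first lemma combines Maurey's empirical method with a dual form of the complex
convexity inequalities studied in \cite{DGT}. It uses the theorem of Nehari and Page
\cite{Ne,Pa} in this form. If $\varphi$ is a bounded measurable $n\times n$ matrix
function on the circle $\T$, then there is a bounded analytic matrix function $h$ on
the disc with $h(0)=0$ and
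\[
\|\varphi+h\|_{L_\infty(\T)}=\sup\Big|\int_\T\langle\varphi a,b\rangle\Big| .
\]
The supremum is over $a,b$ in the unit ball of $L_2(\T;\C^n)$ such that $a$ has
spectrum in $\{0,1,\dots\}$ and $b$ has spectrum in $\{0,-1,\dots\}$.

\begin{lemma}\label{lem:jensen}
Let $\Psi$ be a gauge on $\A$, and let $v$ be a random element of $\A$ with finitely
many values and $\|v\|\le S$. Then, for every integer $k\ge1$,
\[
\Psi(\E v)\le k^{1-p}\,\E\Psi(v)+\Big(\frac{8S^2}{k}\Big)^{p/2}\max_{\|\xi\|\le1}\Psi(\xi).
\]
\end{lemma}

\begin{proof}
Put $\Psi_s(u)=\max_{\|\eta\|\le s}\Psi(u+\eta)$. We claim that if $d$ is a finitely
valued random element with $\E d=0$ and $\|d\|\le\delta$, then
\begin{equation}\label{eq:step}
\Psi_s(u)\le\E\Psi_{s'}(u+d),\qquad s'=(s^2+2\delta^2)^{1/2}.
\end{equation}
Realize $d$ as a step function on $\T$, and fix $\eta$ with $\|\eta\|\le s$. Work in
one matrix block of $\A$, and split $a=a_0+a'$, $b=b_0+b'$, where $a_0,b_0$ are the
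means. The spectral conditions and $\int d=0$ give
\[
\int\langle(\eta-d)a,b\rangle=\langle\eta a_0,b_0\rangle
-\int\langle da_0,b'\rangle-\int\langle da',b\rangle .
\]
By two uses of the Cauchy--Schwarz inequality, the modulus of this is at most
\[
|a_0|\big(s|b_0|+\delta\|b'\|_2\big)+\delta\|a'\|_2
\le|a_0|(s^2+\delta^2)^{1/2}+\delta\|a'\|_2\le s'.
\]
So there is a bounded analytic $\A$-valued $h$ with $h(0)=0$ and
$\|\eta+h-d\|\le s'$ almost everywhere on $\T$. Since $\Psi(u+\eta+h(\cdot))$ is
bounded and subharmonic,
\[
\Psi(u+\eta)\le\int_\T\Psi(u+\eta+h)\le\int_\T\Psi_{s'}(u+d).
\]
This proves \eqref{eq:step}.

Now take independent copies $v_1,\dots,v_k$ of $v$. Starting from $u=\E v$ and $s=0$,
apply \eqref{eq:step} successively to $d_j=(v_j-\E v)/k$, with $\delta=2S/k$. We get
\[
\Psi(\E v)\le\E\Psi_s\Big(\frac1k\sum_{j=1}^kv_j\Big),\qquad s^2=8S^2/k,
\]
and subadditivity finishes the proof.
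\end{proof}

The next lemma uses the Rudin--Shapiro recursion with general coefficients, as in
Fournier \cite{Fo}.

\begin{lemma}\label{lem:RS}
Given unitaries $u_1,\dots,u_k\in\A$, there is a random element $W$ of $\A$ such that
$\|W\|\le\sqrt{ek}$ and $\max_j\Psi(u_j)\le\E\Psi(W)$ for every gauge $\Psi$.
\end{lemma}

\begin{proof}
Let $c_j=u_j/\sqrt k$, and let $\zeta_1,\dots,\zeta_k$ be independent and uniform on
$\T$. Set $s_0=0$, $t_0=1$, and
\[
s_j=s_{j-1}+\zeta_jt_{j-1}c_j,\qquad t_j=t_{j-1}-\bar\zeta_js_{j-1}c_j^* .
\]
Expanding gives $s_js_j^*+t_jt_j^*=(1+1/k)(s_{j-1}s_{j-1}^*+t_{j-1}t_{j-1}^*)$, so
$\|s_k\|\le\sqrt e$.

If $\zeta$ is uniform on $\T$, then $\E\Psi(a+\zeta b)=\E\Psi(\bar\zeta a+b)$ dominates
both $\Psi(a)$ and $\Psi(b)$. Using this for one variable $\zeta_i$ at a time, we obtain
\[
\E\Psi(s_k)\ge\E\Psi(s_j)\ge\E\Psi(t_{j-1}c_j)\ge\E\Psi(t_0c_j)=\Psi(c_j).
\]
Take $W=\sqrt k\,s_k$.
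\end{proof}

The second substitute for Jensen's inequality has a Rademacher average as its error
term. It is needed only for the optimal factor $S$ in \eqref{eq:upper}. Its proof
includes the known device of completing a martingale to a Brownian motion; compare
\cite[Lemma 2.4]{So}.

\begin{lemma}\label{lem:lip}
Let $\Psi$ be a gauge on $\C^N$, let $g$ be a standard Gaussian vector in $\R^m$, and
let $\Phi:\R^m\to\C^N$ be $1$-Lipschitz for the Euclidean norms. Then
\[
\Psi(\E\Phi(g))\le\E\Psi(\Phi(g))+C_p\,\E\Psi(r).
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of $\C^N$-valued martingales $Y_t=\int_0^t\sigma\,dB$,
$0\le t\le1$, such that $|\sigma_ta|\le|a|$ for all real vectors $a$, and
$\max_n|Y_{n,t}|\le1$ for all $t$. Here $B$ is a real Brownian motion of any finite
dimension, relative to any filtration. Put
\[
\Lambda=\sup_{Y\in\mathcal C}\E\Psi(Y_1)\le\max_{\|\xi\|\le1}\Psi(\xi)<\infty .
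\]

\emph{Step 1.} We show that
\begin{equation}\label{eq:lip1}
\Psi(\E\Phi(g))\le\E\Psi(\Phi(g))+2^p\Lambda .
\end{equation}
It\^o's formula for the heat extension of $\Phi$ gives
$\Phi(B_1)=\E\Phi(g)+\int_0^1\sigma\,dB$, with $|\sigma_ta|\le|a|$ for real $a$. Let
$B'$ be an independent copy of $B$, let $\beta=B+iB'$, and let
$V_t=\frac12\int_0^t\sigma\,d\bar\beta$. Then
\[
\sigma\,dB=\tfrac12\sigma\,d\beta+dV,\qquad dV_n\,dV_n=0,\qquad
dV_n\,d\bar V_n=v_n\,dt,
\]
where $v_n=\frac12\sum_l|\sigma_{nl}|^2\le1$. For each $n$, solve
\[
dY_n=dV_n-\frac{Y_n^2}{1+2t}\,d\bar V_n,\qquad Y_{n,0}=0,
\]
up to the first time at which $D=1+2t-|Y_n|^2$ vanishes. By It\^o's formula,
\[
dD=-\frac{2D}{1+2t}\re(\bar Y_n\,dV_n)
+\Big(2-\Big(1+\frac{|Y_n|^4}{(1+2t)^2}\Big)v_n\Big)dt .
\]
Up to that time the drift is nonnegative. Thus $D$ is at least the stochastic
exponential of $-\int2(1+2t)^{-1}\re(\bar Y_n\,dV_n)$, which is strictly positive.
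Therefore $D$ does not vanish on $[0,1]$, and $|Y_n|\le\sqrt3$. With respect to
$(B,B')$, the diffusion matrix of $V$ has norm at most $1/\sqrt2$, so that of $Y$ has
norm at most $\sqrt2$. Hence $Y/2\in\mathcal C$.

Since $d\bar V=\frac12\bar\sigma\,d\beta$, the process
$H_t=\E\Phi(g)+\int_0^t\sigma\,dB-Y_t$ has the form $dH=\Xi\,d\beta$ with $\Xi$
bounded. The mollifications of $\Psi$ are plurisubharmonic, have bounded derivatives,
and converge uniformly to $\Psi$. Applying It\^o's formula to them gives
$\Psi(H_0)\le\E\Psi(H_1)$. As $H_1=\Phi(B_1)-Y_1$, this proves \eqref{eq:lip1}.

The map $(x_1,\dots,x_k)\mapsto k^{-1/2}\sum_j\Phi(x_j)$ is also $1$-Lipschitz.
Applying \eqref{eq:lip1} to it and dividing by $k^{p/2}$, we find
\begin{equation}\label{eq:lip2}
\Psi(\E\Phi(g))\le k^{1-p}\,\E\Psi(\Phi(g))+(2/\sqrt k)^p\Lambda\qquad(k\ge1).
\end{equation}

\emph{Step 2.} It remains to prove that $\Lambda\le C_p\E\Psi(r)$. Let
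$Y\in\mathcal C$ be $\R^N$-valued. Define increasing adapted processes $q_n$ by the
pathwise differential equations
\[
dq_n=\frac{d\langle Y_n\rangle}{4e^{q_n}-Y_n^2},\qquad q_{n,0}=0,
\]
and put $\phi_n=\arcsin(\frac12e^{-q_n/2}Y_n)$. In It\^o's formula for $\phi_n$ the
drift terms cancel, leaving
\[
d\phi_n=(4e^{q_n}-Y_n^2)^{-1/2}\,dY_n,\qquad\langle\phi_n\rangle=q_n .
\]
Thus $d\phi=\tau\,dB$ for a real matrix process $\tau$ of norm at most $1$. Let $B''$
be an $N$-dimensional Brownian motion independent of the filtration
$(\mathcal F_t)$ of $Y$. By L\'evy's characterization,
\[
\theta=\phi_1+\int_0^1(I-\tau\tau^{T})^{1/2}\,dB''
\]
is a standard Gaussian vector; here $\phi_1$ is the value of $\phi$ at time $1$.

Given $\mathcal F_1$, the vector $\theta$ is Gaussian with mean $\phi_1$ and
covariance $Q=I-\int_0^1\tau\tau^T dt\le I$, and $Q_{nn}=1-q_{n,1}$. So the vector
$\sin\theta=(\sin\theta_n)_n$ is conditionally a $1$-Lipschitz image of a standard
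Gaussian vector. The $n$-th coordinate of its conditional mean is
\[
e^{-(1-q_{n,1})/2}\sin\phi_{n,1}=\frac{Y_{n,1}}{2\sqrt e}.
\]
Apply \eqref{eq:lip2} conditionally, and integrate. Unconditionally, $\sin\theta$ has
independent symmetric coordinates bounded by $1$, so \eqref{eq:contr} yields
\[
(2\sqrt e)^{-p}\,\E\Psi(Y_1)\le C_pk^{1-p}\,\E\Psi(r)+(2/\sqrt k)^p\Lambda .
\]
The real and imaginary parts of a member of $\mathcal C$ belong to $\mathcal C$. Hence
\[
\Lambda\le C_pk^{1-p}\,\E\Psi(r)+2(4\sqrt{e/k})^p\Lambda .
\]
Choose $k$, depending only on $p$, so that the last coefficient is at most $1/2$.
\end{proof}

The last lemma is a one-sided variant of \cite[Lemma 2.3]{AM}.

\begin{lemma}\label{lem:transfer}
Let $(Y_j)$ and $(Z_j)$ be sequences of independent copies of nonnegative random
variables $Y$ and $Z$. Let $A>0$ and $0<\theta\le1$. Suppose that, for all $\nu\ge1$
and $\alpha>0$,
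\[
P\Big[\max_{j\le\nu}Y_j>\alpha\Big]\le\theta\quad\text{implies}\quad
\E\max_{j\le\nu}Z_j^p\le(A\alpha)^p .
\]
Then $P[Z\ge2^{1/p}A\alpha]\le2\theta^{-1}P[Y\ge\alpha]$ for all $\alpha>0$.
\end{lemma}

\begin{proof}
Write $m=P[Y\ge\alpha]$ and $q=P[Z\ge2^{1/p}A\alpha]$. We may assume $m\le\theta$. If
$\nu m\le\theta$, then the hypothesis and Markov's inequality give
$(1-q)^\nu\ge1/2$, whence $q\le1/\nu$. Take $\nu=\lfloor\theta/m\rfloor\ge\theta/(2m)$,
or let $\nu\to\infty$ if $m=0$.
\end{proof}

\section{The distribution of quasi-Banach valued Sidon series}

In this section $X$ has a plurisubharmonic $p$-norm. The following definition lets us
treat commutative and noncommutative groups together.

\begin{definition}
A continuous homomorphism $\gamma$ from a compact group $G$ into the unitary group of
$\A$ is \emph{$S$-spanning} if the unit ball of $\A$ is contained in
$S\operatorname{conv}\gamma(G)$.
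\end{definition}

Necessarily $S\ge1$. If $\gamma_1,\dots,\gamma_N$ are distinct elements of a Sidon set
with constant $S$, then by the bipolar theorem
\begin{equation}\label{eq:circle}
(w,x)\longmapsto(w\gamma_1(x),\dots,w\gamma_N(x))
\end{equation}
is $S$-spanning on $\T\times G$. The factor $w$ does not affect $\|f\|$. Similarly
$(w,\epsilon)\mapsto w\epsilon$ is $2$-spanning on $\T\times\{-1,1\}^N$, as one sees by
taking real and imaginary parts.

If $\gamma$ is $S$-spanning, then so is its power
$(x_j)_{j\le\nu}\mapsto(\gamma(x_j))_{j\le\nu}$ from $G^\nu$ to $\A^\nu$. This is the
join construction of \cite[Lemma 3.2]{AM}. A linear map $T:\A\to X$ acts
coordinatewise from $\A^\nu$ to $\ell_\infty^\nu(X)$, and the latter space again has a
plurisubharmonic $p$-norm.

\begin{proposition}\label{pr:core}
Let $\gamma$ be $S$-spanning, let $T:\A\to X$ be linear, and put $f=T\gamma$ and
\[
M=\max_{\|\xi\|\le1}\int_G\|T(\xi\gamma(x))\|^p\,d\mu(x).
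\]
There are $K\le C_pS^{2-p}$ and $\theta\ge(C_pS^2)^{-1}$, depending only on $p$ and
$S$, such that:
\begin{enumerate}
\item[(i)] $M\le K\int_G\|f\|^p\,d\mu$;
\item[(ii)] if $\mu[\|f\|>\alpha]\le\theta$, then $M\le2K\alpha^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function
\begin{equation}\label{eq:Psi}
\Psi(\xi)=\int_G\|T(\xi\gamma(x))\|^p\,d\mu(x)
\end{equation}
is a gauge, and $\Psi(\gamma(y))=\int\|f\|^p\,d\mu$ for every $y\in G$. Each $\xi$ in
the unit ball is the mean of $v=S\gamma(y)$ for some finitely valued random $y$. Apply
Lemma \ref{lem:jensen} with $k=\lceil8\cdot4^{1/p}S^2\rceil$ and maximize over $\xi$:
\[
M\le k^{1-p}S^p\int\|f\|^p\,d\mu+\tfrac12M .
\]
This is (i), with $K=2k^{1-p}S^p$.

For (ii) we use random translates, in the manner of Stein \cite{St}. Now let $k$ be
any positive integer. Fix $x_1,\dots,x_k\in G$, and let $W$ be given by Lemma
\ref{lem:RS} for $u_j=\gamma(x_j)$. The same $W$ serves for all the gauges
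$\xi\mapsto\|T(\xi\gamma(x))\|^p$. Therefore
\[
\int_G\max_{j\le k}\|f(x_jx)\|^p\,d\mu(x)\le\E\Psi(W)\le(ek)^{p/2}M .
\]
Integrating over the $x_j$, we see that if $y_1,\dots,y_k$ are independent with law
$\mu$, then
\[
\E\max_{j\le k}\|f(y_j)\|^p\le(ek)^{p/2}M .
\]
Let $D=\{\|f\|>\alpha\}$, and suppose $\mu(D)\le1/(2k)$. By restricting to the event
that exactly one $y_j$ lies in $D$, we bound the left side below by
\[
k(1-\mu(D))^{k-1}\int_D\|f\|^p\,d\mu\ge\frac k2\int_D\|f\|^p\,d\mu .
\]
Combining this with (i) gives
\[
M\le K\alpha^p+2\sqrt e\,Kk^{p/2-1}M .
\]
Take $k=\lceil(4\sqrt e\,K)^{2/(2-p)}\rceil\le C_pS^2$ and $\theta=1/(2k)$. The last
coefficient is then at most $1/2$, and (ii) follows.
\end{proof}

For the next proposition we need Caffarelli's contraction theorem
\cite[Theorem 11]{Ca}. It states that a probability measure on $\R^m$ with a
log-concave density relative to the standard Gaussian measure is the image of that
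Gaussian measure under a $1$-Lipschitz map. The measure to which we apply it is a
group-invariant version of the entropic couplings of Hua, Song and Tudose \cite{HST}.

\begin{proposition}\label{pr:upper}
Let $\gamma=(\gamma_n):G\to\C^N$ be $S$-spanning, and let $T:\C^N\to X$ be linear. Then
\[
\int_G\|T\gamma\|^p\,d\mu\le C_pS^p\,\E\|Tr\|^p .
\]
\end{proposition}

\begin{proof}
Let $\rho$ be the standard Gaussian measure of $\C^N=\R^{2N}$ conditioned on the unit
polydisc. Its coordinates are independent and rotation invariant, and
$b=\int|z_1|\,d\rho$ is a positive absolute constant. For $h,z\in\C^N$ write
$h\cdot z=\re\sum_nh_nz_n$, and define
\[
F_h(z)=\log\int_Ge^{h\cdot(z\gamma(x))}\,d\mu(x),\qquad J(h)=\int F_h\,d\rho .
\]
Both $F_h$ and $J$ are smooth and convex, and $F_h(z\gamma(x))=F_h(z)$. Since $\gamma$
is $S$-spanning,
\[
\lim_{t\to\infty}\frac{J(th)}t=\int\max_{x\in G}h\cdot(z\gamma(x))\,d\rho(z)
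\ge\frac bS\sum_n|h_n| .
\]
So the convex function $J(h)-\frac b{2S}\,h\cdot\mathbf 1$, where
$\mathbf 1=(1,\dots,1)$, tends to infinity along every ray from the origin. It
therefore attains its minimum at some $h$. For this $h$, put
\[
d\lambda(z)=e^{h\cdot z-F_h(z)}\,d\rho(z).
\]

Both $\rho$ and $F_h$ are invariant under multiplication by $\gamma(x)$. Hence, for
continuous $\varphi$,
\begin{equation}\label{eq:orbit}
\iint\varphi(z\gamma(x))\,d\mu\,d\lambda
=\int\varphi(z)\,e^{-F_h(z)}\int_Ge^{h\cdot(z\gamma(x^{-1}))}\,d\mu\,d\rho
=\int\varphi\,d\rho .
\end{equation}
In particular $\lambda$ is a probability measure. By the same invariance, the
derivative of $J$ at $h$ in a direction $h'$ is
\[
\iint h'\cdot(z\gamma(x))\,e^{h\cdot(z\gamma(x))-F_h(z)}\,d\mu\,d\rho
=\int h'\cdot z\,d\lambda .
\]
By the choice of $h$, the mean of $\lambda$ is thus $\frac b{2S}\mathbf 1$.

The density of $\lambda$ relative to the standard Gaussian measure is log-concave. By
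Caffarelli's theorem, $\lambda$ is the law of $\Phi(g)$ for a $1$-Lipschitz $\Phi$.
Lemma \ref{lem:lip}, applied to the gauge \eqref{eq:Psi}, and \eqref{eq:orbit} now give
\[
\Big(\frac b{2S}\Big)^p\int_G\|T\gamma\|^p\,d\mu
\le\int\|Tz\|^p\,d\rho+C_p\int_G\E\|T(r\gamma(x))\|^p\,d\mu(x).
\]
By \eqref{eq:contr}, each term on the right is at most $C_p\E\|Tr\|^p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper} and \eqref{eq:lower}]
Let $T\xi=\sum a_n\xi_n$, and let $\gamma$ be the homomorphism \eqref{eq:circle}. Let
$f_j$ and $R_j$ be independent copies of $f$ and $R$. Fix $\nu$, and apply the two
propositions to the $\nu$-th power $\gamma^\nu$, with values in $\ell_\infty^\nu(X)$.
The norm of the resulting Sidon series is distributed as $\max_{j\le\nu}\|f_j\|$. The
norm of the corresponding Rademacher series is distributed as $\max_{j\le\nu}\|R_j\|$.

For each $x$, inequality \eqref{eq:contr} with $\xi=\overline{\gamma^\nu(x)}$ gives
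$\E\|Tr\|^p\le C_p\E\|T(r\gamma^\nu(x))\|^p$. After integration in $x$, the right side
is at most $C_pM$. So Proposition \ref{pr:core}(ii) shows that
\[
P\Big[\max_{j\le\nu}\|f_j\|>\alpha\Big]\le(C_pS^2)^{-1}\quad\text{implies}\quad
\E\max_{j\le\nu}\|R_j\|^p\le C_pS^{2-p}\alpha^p .
\]
Lemma \ref{lem:transfer} turns this into \eqref{eq:lower}.

Next apply Proposition \ref{pr:core}(ii) to the Rademacher system itself, which is
$2$-spanning. If $P[\max_{j\le\nu}\|R_j\|>\alpha]\le C_p^{-1}$, it gives
$\E\max_{j\le\nu}\|R_j\|^p\le C_p\alpha^p$. By Proposition \ref{pr:upper}, we then have
$\E\max_{j\le\nu}\|f_j\|^p\le C_pS^p\alpha^p$. Lemma \ref{lem:transfer} turns this into
\eqref{eq:upper}.
\end{proof}

The remaining assertion of Theorem \ref{th:main} is contained in the following
proposition. It shows also that no factor can be saved by a moderate increase in
another.

\begin{proposition}\label{pr:sharp}
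There is an absolute constant $c_0>0$ such that each of the following holds for some
sets $E$ with arbitrarily large $S=S(E)$.
\begin{enumerate}
\item[(i)] If $\mu[\|f\|\ge A\alpha]\le A'P[\|R\|\ge\alpha]$ for all Banach valued
coefficients and all $\alpha$, then $A\ge c_0S$ or $A'\ge e^{S^2/2}$.
\item[(ii)] If $P[\|R\|\ge A\alpha]\le A'\mu[\|f\|\ge\alpha]$ for all coefficients in
$\ell_p$ and all $\alpha$, then $A\ge S^{2/p-1}$ and $A'\ge S^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On $G=\T^n\times\T^n$, let $E$ consist of the $n^2$ characters $z_iw_j$. By
Khintchine's inequality for Steinhaus variables,
\[
\Big\|\sum_{i,j}c_{ij}z_iw_j\Big\|_\infty\ge\sum_i\int\Big|\sum_jc_{ij}w_j\Big|\,dw
\ge\frac1{\sqrt{2n}}\sum_{i,j}|c_{ij}| ,
\]
so $S\le\sqrt{2n}$. Take $X=C(G)$, and let the coefficient of each character be that
character. Then $\|f\|=n^2$ everywhere, while $\|R\|$ is at most $n$ times the operator
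norm of an $n\times n$ matrix of random signs. The standard estimate for that norm
gives $P[\|R\|\ge Cn^{3/2}]\le e^{-n}$, with $C$ absolute. In particular
$S\ge\sqrt n/C$. Taking $\alpha=Cn^{3/2}$, we see that $A>\sqrt n/C$ or $A'\ge e^n$.

(ii) Let $G=\mathbb Z_2^l\times\mathbb Z_2^l$, $n=4^l$ and $E=\Gamma$. For
$\gamma=(s,t)$ put $\epsilon_\gamma=(-1)^{s\cdot t}$. Then
$|\sum\epsilon_\gamma\gamma|=\sqrt n$ everywhere. This and the Cauchy--Schwarz
inequality show that $S=\sqrt n$.

With all coefficients equal to one nonzero vector, $\mu[f\ne0]=1/n$ and
$P[R\ne0]\ge1/2$. Letting $\alpha\to0$ gives $A'\ge n/2$.

Finally, take $X=\ell_p(G)$ and $a_\gamma=\gamma/n$. Each $f(x)$ is the indicator of a
point, so $\|f\|=1$ everywhere. On the event that $r_\gamma=\epsilon_\gamma$ for all
$\gamma$, we have $\|R\|=n^{1/p-1/2}$. Letting $\alpha$ decrease to $1$ gives
$A\ge n^{1/p-1/2}=S^{2/p-1}$.
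\end{proof}

We turn to an arbitrary compact group $G$. Let $U_\iota$, $\iota\in E$, be inequivalent
irreducible unitary representations of dimensions $d_\iota$. The Sidon constant $S$ of
$E$ is the least number such that
\[
\sum d_\iota\tr|c_\iota|\le S\Big\|\sum d_\iota\tr(U_\iota c_\iota)\Big\|_\infty
\]
for all finite families of scalar matrices $c_\iota$. Let $\varepsilon_\iota$ be
independent random matrices, uniformly distributed on the orthogonal groups
$O(d_\iota)$. The next theorem extends the noncommutative result of \cite{AM}.

\begin{theorem}\label{th:nc}
Let $F\subset E$ be finite, and let $a_\iota$, $\iota\in F$, be
$d_\iota\times d_\iota$ matrices with entries in $X$. Put
\[
f=\sum_{\iota\in F}d_\iota\tr(U_\iota a_\iota),\qquad
R=\sum_{\iota\in F}d_\iota\tr(\varepsilon_\iota a_\iota).
\]
Then \eqref{eq:lower} holds, and \eqref{eq:upper} holds with $S^{2/p-1}$ in place of $S$.
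\end{theorem}

\begin{proof}
Let $\A=\bigoplus_{\iota\in F}M_{d_\iota}$ and $T\xi=\sum d_\iota\tr(\xi_\iota a_\iota)$.
By the bipolar theorem, $(w,x)\mapsto(wU_\iota(x))_\iota$ is $S$-spanning. The map
$(w,\varepsilon)\mapsto(w\varepsilon_\iota)_\iota$ is $2$-spanning, because every real
contraction is a convex combination of orthogonal matrices.

Let $u$ be uniformly distributed on the unitary group of $\A$. For any spanning
homomorphism $\gamma$, with $K$ and $M$ as in Proposition \ref{pr:core}, we have
\begin{equation}\label{eq:haar}
K^{-1}\int\|T\gamma\|^p\,d\mu\le\E\|Tu\|^p\le M .
\end{equation}
Indeed, $u\gamma(x)$ has the same law as $u$, which gives the second inequality. For
the first, apply Proposition \ref{pr:core}(i) to the map $\xi\mapsto T(u\xi)$, test it
at $\xi=u^*$, and average over $u$.

Now let $\gamma$ be $S$-spanning and $\gamma'$ be $S'$-spanning. By \eqref{eq:haar} and
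Proposition \ref{pr:core}(ii),
\[
P[\|T\gamma\|>\alpha]\le(C_pS^2)^{-1}\quad\text{implies}\quad
\E\|T\gamma'\|^p\le C_p(SS')^{2-p}\alpha^p .
\]
The same holds for all powers of $\gamma$ and $\gamma'$. Hence, by Lemma
\ref{lem:transfer},
\[
P\big[\|T\gamma'\|\ge C_p(SS')^{2/p-1}\alpha\big]\le C_pS^2P\big[\|T\gamma\|\ge\alpha\big].
\]
Apply this to the two homomorphisms above, in both orders.
\end{proof}

Two questions are left open. We do not know whether, for $p<1$, the noncommutative
form of \eqref{eq:upper} holds with the factor $S$. Also, although Kalton's theorem on
$I_0$-sets shows that \eqref{eq:upper} and \eqref{eq:lower} cannot both hold for
arbitrary $p$-norms, we do not know whether \eqref{eq:upper} alone does.

\end{document}
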